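\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PK}{\mathsf{P}}
\newcommand{\DB}{$(\mathcal D,\mathcal B)$-expanding}
\newcommand{\AB}{$(\mathcal A,\mathcal B)$-expanding}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Bohr sets in sumsets: Kronecker recurrence and expanding difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

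\begin{document}

\begin{abstract}
Let $G$ be a discrete abelian group. A set $S\subseteq G$ is \emph{\DB} if $A-A+S$ contains a Bohr set whenever $A$ has positive upper Banach density. Bienvenu, Griesmer, Le and L\^e proved that this holds when $S$ supports a KMF mean. We replace their hypothesis by a strictly weaker one, \emph{Kronecker recurrence}, and show that $A-A+S$ then contains a Bohr open set $W(A)\ni 0$ that does not depend on $S$. In $\Z$, Kronecker recurrence is necessary as well as sufficient for this conclusion.

On a scale of weighted balls in $\Z$ we find the exact thresholds: a KMF mean exists when the weights lie in $\ell^1$, and expansion holds when they lie in $\ell^2$. We also prove a conjecture of the same authors and answer three of their questions negatively: an IP set need not be expanding, an expanding set need not be van der Corput, and a KMF mean gives no uniform bound on rank and radius. Finally, the expanding subsets of $\Z$ do not form a Borel family.
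\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History and motivation}

Let $G$ be a discrete abelian group with dual $\widehat G$. A \emph{Bohr set} of \emph{rank} $|\Lambda|$ and \emph{radius} $\eta>0$ is a set
\[
B(\Lambda;\eta)=\{g\in G: |\chi(g)-1|<\eta\text{ for all }\chi\in\Lambda\},
\]
where $\Lambda\subseteq\widehat G$ is finite. Translates of Bohr sets generate the \emph{Bohr topology}. We write $d^*$ for upper Banach density.

Suppose $d^*(A)>0$. By work of Bogolyubov and F{\o}lner, $A-A+A-A$ contains a Bohr set, and $A-A$ contains an \emph{almost Bohr set}, that is, a Bohr set with a set of zero Banach density removed \cite{Folner}. K\v{r}\'i\v{z} \cite{Kriz} showed that this exceptional set cannot always be taken empty. Bienvenu, Griesmer, Le and L\^e \cite{BGLL} asked which third summands repair the defect. They call $S\subseteq G$ \emph{\DB} if $A-A+S$ contains a Bohr set for all $A$ with $d^*(A)>0$.

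Their main criterion is modeled on work of Kamae and Mend\`es France \cite{KMF}. A mean $m$ on $\ell^\infty(G)$ is a \emph{KMF mean} if $m(1_B)>0$ for every Bohr set $B$ and $m(|\hat\sigma|^2)=0$ for every continuous positive measure $\sigma$ on $\widehat G$. A set $S$ \emph{supports} $m$ if $m(1_S)=1$.

\begin{theorem}[{\cite[Theorem A]{BGLL}}]\label{th:old}
Every set that supports a KMF mean is \DB.
\end{theorem}

The converse fails \cite[Section 5.3]{BGLL}, and \cite[Question 7.1]{BGLL} asks for a necessary and sufficient condition. To our knowledge, Theorem \ref{th:old} has not been improved since it appeared.

\subsection{Kronecker recurrence}

Let $(X,\mu,(T_g)_{g\in G})$ be an ergodic system. Put $U_gf=f\circ T_{-g}$, and let $\PK$ be the conditional expectation onto the Kronecker factor.

\begin{definition}
A set $S\subseteq G$ is a \emph{set of Kronecker recurrence} if, for every ergodic system and all measurable $E,F$ with $\langle\PK1_E,\PK1_F\rangle>0$, there is $s\in S$ with $\mu(T_sE\cap F)>0$.
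\end{definition}

Informally, the sets $T_sE$ must cover everything that the Kronecker factor cannot separate from $E$. Unions of this kind, along equidistributed sequences, were studied by Griesmer \cite{GriesmerSparse}.

For measurable $E\subseteq X$ put
\[
W(E)=\{g\in G:\langle U_g\PK1_E,\PK1_E\rangle>0\}.
\]
For $A\subseteq G$, let $X_A$ be the orbit closure of $1_A$ in $\{0,1\}^G$ and let $E_A=\{x\in X_A:x(0)=1\}$. Define $W(A)$ to be the union of the sets $W(E_A)$ over all ergodic measures on $X_A$. This is the Bohr open set produced by the ergodic proof of F{\o}lner's theorem. It contains $0$ when $d^*(A)>0$, and each of its points has a Bohr neighborhood that lies in $A-A$ up to zero Banach density (Lemma \ref{lem:basic}). Our first theorem describes the summands that fill in all the missing points.

\begin{Maintheorem}\label{th:A}
Let $G$ be a discrete abelian group and $S\subseteq G$. Each of the following statements implies the next.
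\begin{enumerate}
\item $S$ supports a KMF mean.
\item $S$ is a set of Kronecker recurrence.
\item $W(A)\subseteq A-A+S$ for every $A\subseteq G$.
\item $S$ is \DB.
\end{enumerate}
If $G$ is countable and $[G:2G]<\infty$, in particular if $G=\Z$, then \textup{(ii)} and \textup{(iii)} are equivalent.
\end{Maintheorem}

Theorem \ref{th:old} is the implication (i)$\Rightarrow$(iv). The implication (ii)$\Rightarrow$(iii) has a weaker hypothesis and a stronger conclusion. Its proof is short, and the work lies in the converse and in finding new sets that satisfy (ii).

\subsection{A sharp threshold}

Write $\|t\|$ for the distance from $t$ to $\Z$. Fix odd primes $q_1<q_2<\cdots$ such that
\[
q_j\ge 2^jM_j,\qquad\text{where } M_j=q_1\cdots q_{j-1}\text{ and }M_1=1.
\]
A \emph{weight} is a sequence $a=(a_j)_{j\ge1}$ in $[0,1]$. It determines a seminorm and a ball in $\Z$:
\[
\rho_a(n)=\sum_ja_j\|n/q_j\|,\qquad S(a)=\{n\in\Z:\rho_a(n)\le1\}.
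\]

\begin{Maintheorem}\label{th:B}
Let $a$ be a weight.
\begin{enumerate}
\item $S(a)$ supports a KMF mean if and only if $\sum_ja_j<\infty$.
\item $S(a)$ is \DB\ if and only if it is a set of Kronecker recurrence, and this happens if and only if $\sum_ja_j^2<\infty$.
\end{enumerate}
\end{Maintheorem}

On this scale Theorem \ref{th:A} detects every \DB\ set, whereas Theorem \ref{th:old} misses all weights in $\ell^2\setminus\ell^1$. The negative half of Theorem \ref{th:B} also answers \cite[Question 7.4]{BGLL}.

\begin{corollary}\label{cor:IP}
The IP set of finite sums of distinct $M_j$ is not \DB.
\end{corollary}

\subsection{Relationships with van der Corput sets and almost Bohr sets}

A set $S\subseteq\Z$ is \emph{van der Corput} if no positive measure on $\T$ with an atom at $0$ has a Fourier transform vanishing on $S$. Sets that support KMF means are van der Corput, and \cite[Question 7.5]{BGLL} asks whether all \DB\ sets are.

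\begin{Maintheorem}\label{th:C}
There is a set of Kronecker recurrence $S\subseteq\Z$ which is not van der Corput and satisfies $A-A+S=\Z$ whenever $d^*(A)>0$.
\end{Maintheorem}

Bourgain \cite{Bourgain} found the first set of recurrence that is not van der Corput. Mountakis \cite{Mountakis} and Farhangi \cite{Farhangi} obtained such sets with stronger quantitative recurrence. Like Farhangi, who introduced it to this problem, we use the Frankl--R\"odl theorem. The new point here is that \emph{every translate} of $S$ is a set of recurrence.

A set $S$ is \emph{\AB} if $A+S$ contains a Bohr set for every almost Bohr set $A$. The next statement is \cite[Conjecture 7.6]{BGLL}. It follows from a reformulation of the KMF condition (Lemma \ref{lem:KMF}).

\begin{proposition}\label{prop:AB}
Every \AB\ set supports a KMF mean.
\end{proposition}

\subsection{Rank and radius}

In \cite[Question 7.7]{BGLL} it is asked whether the rank and radius in Theorem \ref{th:old} can be bounded in terms of $S$ and $d^*(A)$. The answer is no. Under a decay condition on the mean, however, even the Bohr set itself can be chosen independently of $A$.

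\begin{Maintheorem}\label{th:D}\
\begin{enumerate}
\item Suppose $S\subseteq G$ supports a KMF mean $m$ such that $\{\chi\in\widehat G:|m(\chi)|>\epsilon\}$ is finite for each $\epsilon>0$. Then for each $\delta>0$ there is one Bohr set contained in $A-A+S$ for all $A$ with $d^*(A)\ge\delta$.
\item There is a set $S\subseteq\Z$ supporting a KMF mean with the following property. For each $k$ there is $A\subseteq\Z$ with $d^*(A)=1/5$ such that $A-A+S$ contains no Bohr set of rank at most $k$ and radius at least $1/k$.
\end{enumerate}
\end{Maintheorem}

Part (i) applies to the values of a nonconstant intersective polynomial, by Weyl's theorem and Hua's bound on complete exponential sums. For that case, uniform rank and radius were announced in \cite[Section 7]{BGLL}.

\subsection{The complexity of the family of expanding sets}

Recurrence and the van der Corput property can each be tested on finite subsets of $S$, so they define Borel subsets of $\{0,1\}^\Z$. Rigidity sequences also form a Borel family \cite{BGM}. Our last theorem shows that no criterion of this kind can answer \cite[Question 7.1]{BGLL}.

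\begin{Maintheorem}\label{th:E}
No analytic family of subsets of $\Z$ contains all sets that support a KMF mean and consists only of \DB\ sets. The family of \DB\ subsets of $\Z$ is coanalytic and not Borel.
\end{Maintheorem}

We do not prove that (iv) implies (ii) in Theorem \ref{th:A}. Thus our characterization is exact for the conclusion (iii), and for the balls $S(a)$, but it is not known to characterize all \DB\ sets. See Section \ref{sec:open}.

\section{Definitions and notations}

\subsection{Dynamical systems and Fourier transforms}

A \emph{system} is a measure preserving action of $G$ on a probability space. It is \emph{ergodic} if only constants in $L^2$ are fixed by every $U_g$. We put
\[
R(E,F)=\{g\in G:\mu(T_gE\cap F)>0\},\qquad R(E)=R(E,E).
\]
A \emph{set of recurrence} is a set that meets $R(E)$, in every system, whenever $\mu(E)>0$.

Measures on $\widehat G$ are finite Radon measures, and $\hat\sigma(g)=\int\overline{\chi(g)}\,d\sigma(\chi)$. We write $\sigma_d$ for the discrete part of $\sigma$, $\check\sigma$ for its image under inversion, and $\chi_0$ for the trivial character. For $G=\Z$ we identify $\widehat G$ with $\T=\mathbb R/\Z$ and write $e(t)=e^{2\pi it}$. The following facts are standard.

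\begin{enumerate}
\item[(F1)] For $f,h\in L^2(\mu)$ there is a complex measure $\sigma_{f,h}$ with transform $\langle U_gf,h\rangle$. Its discrete part has transform $\langle U_g\PK f,\PK h\rangle$. In particular, $\PK f=f$ if $\sigma_{f,f}$ is discrete, and $\sigma_{f,h}$ is continuous if $\PK f=0$. In an ergodic system, $\sigma_{1_E,1_E}(\{\chi_0\})=\mu(E)^2$.
\item[(F2)] (Wiener) If $\sigma$ is continuous and $\epsilon>0$, then $d^*(\{|\hat\sigma|\ge\epsilon\})=0$.
\item[(F3)] If $\sigma$ is discrete, then $\hat\sigma$ is continuous in the Bohr topology. For each Bohr set $B$, there is a finite partition of $G$ such that any two elements of one cell differ by an element of $B$. In particular, $B$ is syndetic.
\end{enumerate}

\subsection{Density and correspondence}

The density $d^*(A)$ is the supremum of $m(1_A)$ over invariant means $m$. The action on $X_A$ is $(T_gx)(h)=x(h+g)$.

\begin{lemma}\label{lem:basic}
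\begin{enumerate}
\item Some ergodic measure $\mu$ on $X_A$ has $\mu(E_A)\ge d^*(A)$. For every invariant measure on $X_A$, we have $R(E_A)\subseteq A-A$.
\item If $\mu(E)>0$, then $W(E)$ is Bohr open and contains $0$. Each of its points has a Bohr neighborhood $N$ with $d^*(N\setminus R(E))=0$. In particular, $d^*(R(E))>0$.
\item If $g\in R(E,F)$ and $C=E\cap T_{-g}F$, then $\mu(C)>0$ and $g+R(C)\subseteq R(E,F)$. Hence $S$ meets $R(E,F)$ if $S-g$ is a set of recurrence.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each invariant mean $m$ induces an invariant measure with $\mu(E_A)=m(1_A)$. The continuous affine function $\mu\mapsto\mu(E_A)$ attains its maximum at an extreme invariant measure, which is ergodic. If $g\in R(E_A)$, the nonempty open set $T_gE_A\cap E_A$ contains some $T_h1_A$. Then $h$ and $h-g$ lie in $A$.

(ii) The function defining $W(E)$ is Bohr continuous and is at least $\mu(E)^2$ at $0$. Near any point of $W(E)$ it exceeds a positive constant. Now apply (F1) and (F2).

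(iii) We have $T_g(T_hC\cap C)\subseteq T_{g+h}E\cap F$ for every $h$.
\end{proof}

\section{Bohr structure in $A-A+S$}

\subsection{KMF means}

\begin{lemma}\label{lem:KMF}
A set $S$ supports a KMF mean if and only if it meets $B\cap\{|\hat\sigma|<\epsilon\}$ for every Bohr set $B$, every continuous positive measure $\sigma$ and every $\epsilon>0$. In that case there is an ultrafilter $p\ni S$ such that $\lim_p\hat\sigma=\hat\sigma_d(0)$ for every complex measure $\sigma$.
\end{lemma}

\begin{proof}
A KMF mean gives mass zero to $\{|\hat\sigma|\ge\epsilon\}$ and positive mass to $B$. This proves necessity.

Conversely, if $\sigma_1,\dots,\sigma_k$ are continuous and positive, then $\sum_i|\hat\sigma_i|^2$ is the transform of the continuous positive measure $\sum_i\sigma_i*\check\sigma_i$. So the sets $S\cap B\cap\{|\hat\sigma|<\epsilon\}$ have the finite intersection property, and they all belong to some ultrafilter $p$. The limit along $p$ is a KMF mean supported on $S$. It sends every character to $1$. By Jordan decomposition, it sends the transform of every continuous complex measure to $0$.
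\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:AB}]
An \AB\ set meets every almost Bohr set \cite[Theorem E]{BGLL}. By (F2), the sets $B\cap\{|\hat\sigma|<\epsilon\}$ in Lemma \ref{lem:KMF} are almost Bohr sets.
\end{proof}

\subsection{Proof of Theorem \ref{th:A}}

The converse implication requires us to pass from two sets to one. We do so by adapting Furstenberg's double recurrence argument \cite{Furstenberg} to the relative square over the Kronecker factor.

\begin{lemma}\label{lem:onetwo}
Let $G$ be countable with $[G:2G]<\infty$. If $E,F$ are sets in an ergodic system with $\langle\PK1_E,\PK1_F\rangle>0$, then $g\in W(E\cap T_{-g}F)$ for some $g\in G$.
\end{lemma}

\begin{proof}
By (F1), we may pass to the factor generated by $E$ and $F$, which is standard. Let $\lambda$ be the relatively independent self-joining over the Kronecker factor, so that
\[
\int a\otimes b\,d\lambda=\int\PK a\cdot\PK b\,d\mu .
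\]
Put $\widetilde U_g=U_g\otimes U_g$. All averages are taken along a fixed F{\o}lner sequence.

\smallskip
\noindent\textbf{Claim:} If $a,b$ are bounded real functions with $\PK a=0$ or $\PK b=0$, then the averages of $u_g=\widetilde U_g(a\otimes1)\cdot\widetilde U_{-g}(1\otimes b)$ tend to $0$ in $L^2(\lambda)$.

By symmetry, assume $\PK a=0$. Put $a_k=a\,U_ka$ and $b_k=b\,U_{-k}b$. Then
\[
\langle u_{g+k},u_g\rangle=\langle U_{2g}a_k,\PK b_k\rangle .
\]
By the mean ergodic theorem, the average of this over $g$ tends to a limit of modulus at most $\|b\|_\infty^2\|Qa_k\|_2$, where $Q$ is the projection onto the $2G$-invariant functions. Since the system is ergodic and $G/2G$ is finite, the range of $Q$ has a finite orthonormal basis of bounded eigenfunctions $\psi$. For each of them, $k\mapsto\langle a_k,\psi\rangle=\langle U_ka,a\psi\rangle$ is the transform of a continuous measure. By (F2), the set $\{k:\|Qa_k\|_2>\epsilon\}$ has zero Banach density for every $\epsilon>0$. The van der Corput lemma now proves the claim.

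\smallskip
Let $f=1_E$, $h=1_F$ and $C_g=E\cap T_{-g}F$. Since $1_{C_g}=f\,U_{-g}h$ and $U_g1_{C_g}=h\,U_gf$, we have
\[
\Psi(g):=\langle U_g\PK1_{C_g},\PK1_{C_g}\rangle
=\int(h\otimes f)\cdot\widetilde U_g(f\otimes1)\cdot\widetilde U_{-g}(1\otimes h)\,d\lambda .
\]
By the claim, replacing $f$ and $h$ by $\PK f$ and $\PK h$ in the last two factors changes the averages of $\Psi$ by $o(1)$. This replacement turns $\Psi$ into
\[
\Psi_0(g)=\int\PK f\cdot\PK h\cdot U_g\PK f\cdot U_{-g}\PK h\,d\mu .
\]
The function $\Psi_0$ is nonnegative and Bohr continuous, and $\Psi_0(0)=\int(\PK f\,\PK h)^2d\mu>0$. Bohr sets are syndetic, so the averages of $\Psi_0$ have positive lower limit. Hence $\Psi(g)>0$ for some $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
(i)$\Rightarrow$(ii). Take $p$ as in Lemma \ref{lem:KMF}. By (F1), $\mu(T_sE\cap F)$ tends to $\langle\PK1_E,\PK1_F\rangle$ along $p$. If this limit is positive, then $S$ meets $R(E,F)$.

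(ii)$\Rightarrow$(iii). Fix an ergodic measure on $X_A$, and let $E=E_A$ and $g\in W(E)$. Then $\langle\PK1_E,\PK1_{T_gE}\rangle>0$, so $\mu(T_sE\cap T_gE)>0$ for some $s\in S$. Thus $g-s\in R(E)\subseteq A-A$.

(iii)$\Rightarrow$(iv). This follows from parts (i) and (ii) of Lemma \ref{lem:basic}.

(iii)$\Rightarrow$(ii), for countable $G$ with $[G:2G]<\infty$. Suppose $\langle\PK1_E,\PK1_F\rangle>0$ in an ergodic system. Choose $g$ by Lemma \ref{lem:onetwo} and put $C=E\cap T_{-g}F$. Define an equivariant map $\pi:X\to\{0,1\}^G$ by $\pi(x)(k)=1_C(T_kx)$. Almost every $x$ has the following two properties.
\begin{itemize}
\item It lies in none of the null sets of the form $T_{-k}C\cap T_{-l}C$.
\item The orbit of $\pi(x)$ meets every cylinder of positive $\pi_*\mu$-measure.
\end{itemize}
Fix such an $x$ and let $A=\{k:T_kx\in C\}$. The first property gives $A-A\subseteq R(C)$. The second shows that the ergodic measure $\pi_*\mu$ is carried by $X_A$, so $W(C)\subseteq W(A)$ by (F1). Therefore (iii) gives $g\in R(C)+S$, that is, $\mu(T_sC\cap T_gC)>0$ for some $s\in S$. Since $C\subseteq E$ and $T_gC\subseteq F$, we get $\mu(T_sE\cap F)>0$.
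\end{proof}

\subsection{A criterion for Kronecker recurrence}

The next proposition needs only second moment information. Its proof tests a quadratic form on a distance function, as in the work of Gromov and Milman on concentration of measure \cite{GM}.

\begin{proposition}\label{prop:dirichlet}
Let $G$ be countable, and let $\rho:G\to[0,\infty)$ be symmetric and subadditive with $\rho(0)=0$. Suppose there is $\nu:G\to[0,\infty)$ such that
\[
\sum_g\nu(g)\rho(g)^2<\infty,\qquad\text{while}\qquad\sum_g\nu(g)|1-\chi(g)|^2=\infty
\]
for all but countably many $\chi\in\widehat G$. Then $\{\rho\le1\}$ is a set of Kronecker recurrence.
\end{proposition}

\begin{proof}
Suppose $\mu(T_sE\cap F)=0$ whenever $\rho(s)\le1$. Put
\[
\phi=\sup_{g\in G}\,(1-\rho(g))_+\,1_{T_gE}.
\]
Then $\phi=1$ on $E$, $\phi=0$ almost everywhere on $F$, and $|U_g\phi-\phi|\le\rho(g)$. Hence
\[
\int\sum_g\nu(g)|1-\chi(g)|^2\,d\sigma_{\phi,\phi}(\chi)=\sum_g\nu(g)\|U_g\phi-\phi\|_2^2<\infty .
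\]
So $\sigma_{\phi,\phi}$ is carried by a countable set, and $\phi$ is measurable with respect to the Kronecker factor. It follows that $\PK1_E$ vanishes off $\{\phi=1\}$ and $\PK1_F$ vanishes off $\{\phi=0\}$. Thus $\langle\PK1_E,\PK1_F\rangle=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:D}(i)}

We average $m$ over nested Bohr sets, following the usual energy increment scheme. Let $\epsilon=\delta^2/4$, choose an integer $N\ge1/\epsilon$, and put $\Lambda_0=\{\chi_0\}$. For $j=1,\dots,N$ define
\begin{gather*}
w_j=\prod_{\chi\in\Lambda_{j-1}}\Big(1-\frac{|\chi-1|}{\epsilon}\Big)_+,\qquad m_j(f)=\frac{m(w_jf)}{m(w_j)},\\
\Lambda_j=\Lambda_{j-1}\cup\{\chi:|m_j(\chi)|>\epsilon\}.
\end{gather*}
Here $m(w_j)>0$, because $w_j$ is bounded below by a positive constant on a Bohr set. Also $w_j$ is a uniform limit of trigonometric polynomials, so the decay hypothesis on $m$ shows that $\Lambda_j$ is finite. Each $m_j$ is a mean supported on $S$. By Cauchy--Schwarz and Jordan decomposition, it annihilates the transforms of continuous complex measures.

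We have $|m_j(\chi)-1|\le\epsilon$ for $\chi\in\Lambda_{j-1}$, and $|m_j(\chi)|\le\epsilon$ for $\chi\notin\Lambda_j$. For a given $\chi$, at most one $j$ falls under neither case. So the mean $m'=\frac1N\sum_jm_j$ satisfies $\Re\, m'(\chi)\ge-2\epsilon$ for all $\chi$, and $|m'(\chi)|\le\epsilon$ for $\chi\notin\Lambda_N$. Consequently
\[
\Re\big(\overline{\chi(g)}\,m'(\chi)\big)\ge-3\epsilon\qquad\text{for all }\chi\in\widehat G\text{ and }g\in B(\Lambda_N;\epsilon).
\]

Now let $d^*(A)\ge\delta$. Take an ergodic measure on $X_A$ with $\mu(E_A)\ge\delta$, and let $\sigma$ be the spectral measure of $1_{E_A}$. It has total mass at most $1$, and $\sigma(\{\chi_0\})\ge\delta^2$. For $g\in B(\Lambda_N;\epsilon)$,
\[
m'\big(s\mapsto\hat\sigma(g-s)\big)=\sum_\chi\sigma(\{\chi\})\,\Re\big(\overline{\chi(g)}\,m'(\chi)\big)\ge\delta^2-3\epsilon>0 .
\]
Thus $g-s\in R(E_A)\subseteq A-A$ for some $s\in S$. The set $B(\Lambda_N;\epsilon)$ depends only on $m$ and $\delta$. \qed

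\section{Weighted balls and some counterexamples}

\subsection{Digit sets}

For finite $I\subseteq\N$ put $\Sigma_I=\{\sum_{j\in I}c_jM_j:0\le c_j<q_j\}$. Note that $q_i$ divides $M_j$ for $j>i$, and that $\sum_{j<i}(q_j-1)M_j<M_i$. Hence every $n\in\Sigma_I-\Sigma_I$ satisfies
\begin{equation}\label{eq:digits}
\|n/q_i\|\le2^{-i}\ \text{ for }i\notin I,\qquad\|n/q_i\|=0\ \text{ for }i<\min I .
\end{equation}
For $\theta\in\T$ define
\[
\gamma_j(\theta)=\Big|\frac1{q_j}\sum_{c=0}^{q_j-1}e(cM_j\theta)\Big|,\qquad Z(\theta)=\{j:\gamma_j(\theta)\le2/3\}.
\]

\begin{lemma}\label{lem:Z}
If $\theta$ is irrational, then $Z(\theta)$ is infinite.
\end{lemma}

\begin{proof}
Let $x_j=\|M_j\theta\|>0$. If $q_jx_j<1/2$, then $x_{j+1}=q_jx_j$, and this cannot hold for all large $j$. If $q_jx_j\ge1/2$, then $\gamma_j(\theta)\le\big(q_j\sin\frac{\pi}{2q_j}\big)^{-1}\le2/3$.
\end{proof}

\begin{lemma}\label{lem:digitKMF}
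Let $S\subseteq\Z$. Suppose that for every continuous probability measure $\tau$ on $\T$ and every $\eta>0$ there is $I\subseteq\N$ such that
\begin{enumerate}
\item $\Sigma_{I'}-\Sigma_{I'}\subseteq S$ for all finite $I'\subseteq I$, and
\item $\tau(\{\theta:I\cap Z(\theta)\text{ is finite}\})<\eta$.
\end{enumerate}
Then $S$ supports a KMF mean.
\end{lemma}

\begin{proof}
Let $B,\sigma,\epsilon$ be as in Lemma \ref{lem:KMF}, with $\sigma$ normalized to mass $1$. Partition $\Z$ into $D$ cells as in (F3). Choose $I$ for $\tau=\sigma*\check\sigma$ and $\eta=\epsilon^2/D$. Let $x,y$ be independent and uniform in $\Sigma_{I'}$, where $I'\subseteq I$ is finite. By dominated convergence, for large enough $I'$,
\[
\E|\hat\sigma(x-y)|^2=\int\prod_{j\in I'}\gamma_j(\theta)^2\,d\tau(\theta)<\epsilon^2/D .
\]
The points $x,y$ share a cell with probability at least $1/D$. So some pair has $x-y\in S\cap B$ and $|\hat\sigma(x-y)|<\epsilon$.
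\end{proof}

\subsection{A weighted form of K\v{r}\'i\v{z}'s construction}

The majority sets and Hamming balls used below go back to K\v{r}\'i\v{z} \cite{Kriz} and Ruzsa; see Griesmer \cite{GriesmerBohr} for a recent account. We need a version that is stable under adding an infinite set $S(a)\cup S(b)$. Call a Bohr set \emph{$k$-large} if it has rank at most $k$ and radius at least $1/k$.

\begin{lemma}\label{lem:signs}
For each $k$ there is $D_k$ with the following property. For any finite family of integers $(h_j)_{j\in J}$, every $k$-large Bohr set contains a sum $\sum_j\epsilon_jh_j$ with $\epsilon_j\in\{0,\pm1\}$ and at most $D_k$ of the $\epsilon_j$ equal to $0$.
\end{lemma}

\begin{proof}
Let $L=7k2^k$ and $D_k=L^k$, and let $\beta\in\T^k$ list the frequencies of the Bohr set. Divide $\T^k$ into $L^k$ cells, each a product of intervals $[i/L,(i+1)/L)$. Begin with the list $(h_j)$. As long as two entries $n,n'$ have $n\beta$ and $n'\beta$ in one cell, replace them by $n-n'$.

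At the end the entries occupy distinct cells, so at most $D_k$ of the original entries are untouched. Every other entry $n$ has $n\beta\in(-1/L,1/L)^k$, so there are at most $2^k$ of these. Their sum $r$ has the required form, and $|e(r\beta_i)-1|\le2\pi2^k/L<1/k$ for each $i$.
\end{proof}

\begin{proposition}\label{prop:kriz}
There are constants $V_1,V_2,\dots$ with the following property. Let $a,b$ be weights, let $S=S(a)\cup S(b)$, and let $V=\min(\sum_j a_j^2,\sum_j b_j^2)$.
\begin{enumerate}
\item If $V>V_k$, there is a periodic set $A$ of density greater than $1/5$ such that $A-A+S$ contains no $k$-large Bohr set.
\item If $V=\infty$, there is $A$ with $d^*(A)>1/5$ such that $A-A+S$ contains no Bohr set.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $L_k=D_k+10$. For finite $J\subseteq\N$ and $c\in\{a,b\}$ define the periodic function
\[
f_{c,J}(x)=\sum_{j\in J}c_j\cos(2\pi x/q_j).
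\]
For $x$ uniform in a period, the summands are independent by the Chinese remainder theorem. They are bounded by $1$, with mean $0$ and variance $c_j^2/2$. By the Berry--Esseen theorem, we can fix $V_k>2L_k$ so that $\{|f_{c,J}|\le L_k\}$ has density at most $2^{-k}/20$ whenever $\sum_{j\in J}c_j^2\ge V_k$. Call $J$ a \emph{$k$-block} if this last inequality holds for both $c=a$ and $c=b$.

Let $J$ be a $k$-block. For $j\in J$ choose $h_j\equiv(q_j-1)/2\pmod{q_j}$, divisible by all other $q_i$ with $i\le\max J$. Let $R_{k,J}$ be the finite set of sums described in Lemma \ref{lem:signs}. It meets every $k$-large Bohr set. For $s\in S(c)$ and $r\in R_{k,J}$ we have
\begin{align}
|f_{c,J}(x-s)-f_{c,J}(x)|&\le2\pi,\label{eq:slow}\\
|f_{c,J}(x+r)+f_{c,J}(x)|&\le2D_k+\sum_j\pi/q_j\le2D_k+\pi .\notag
\end{align}
Since $2D_k+3\pi<2L_k$, these estimates give:
\begin{equation}\label{eq:flip}
\text{if $f_{c,J}(x)$ and $f_{c,J}(x+r-s)$ both exceed $L_k$ in modulus, their signs differ.}
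\end{equation}

(i) Choose a $k$-block $J$. The set on which both $|f_{a,J}|$ and $|f_{b,J}|$ exceed $L_k$ has density at least $9/10$. Split it into four parts according to the two signs, and let $A$ be a part of density at least $9/40$. By \eqref{eq:flip}, $R_{k,J}-S$ is disjoint from $A-A$. So $A-A+S$ misses $R_{k,J}$.

(ii) We choose $k$-blocks $J_k$ and integers $1=N_0<N_1<\cdots$ inductively, writing $R_k=R_{k,J_k}$ and $f_{c,k}=f_{c,J_k}$. Take $J_k$ to the right of $J_{k-1}$, so far out that $N_{k-1}\sum_{j\in J_k}1/q_j\le1/10$. Then take $N_k$ divisible by all $q_j$ with $j\le\max J_k$, and larger than $|r|$ for all $r\in R_k$. For $|y|\le N_{k-1}$ and all $x$,
\begin{equation}\label{eq:late}
f_{c,k}(y)\ge V_k/2>L_k,\qquad|f_{c,k}(x+y)-f_{c,k}(x)|<1 .
\end{equation}
In particular, $n_c(x)=|\{k:f_{c,k}(x)<0\}|$ is finite for each $x$.

Let $Y$ be the set of $x$ such that $|f_{c,k}(x)|>L_k$ for all $k$ and both $c$. On $[1,N_k]$ the conditions with index greater than $k$ hold by \eqref{eq:late}. Hence $|Y\cap[1,N_k]|\ge\frac9{10}N_k$. Split $Y$ into four parts according to the parities of $n_a$ and $n_b$, and let $A$ be a part with $d^*(A)\ge9/40$.

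Suppose that $r\in R_k$ and $s\in S(c)$, and that $x$ and $x+r-s$ both lie in $Y$. For $i<k$, the function $f_{c,i}$ has period $r$. For $i>k$, translation by $r$ changes it by less than $1$. By \eqref{eq:slow}, $f_{c,i}$ therefore has the same sign at $x$ and at $x+r-s$ for every $i\ne k$. By \eqref{eq:flip}, the sign of $f_{c,k}$ changes. So $n_c$ changes parity, and $r-s\notin A-A$. Thus $A-A+S$ misses $\bigcup_kR_k$, which meets every Bohr set.
\end{proof}

\subsection{Proof of Theorem \ref{th:B}}

(i) Suppose $\sum_j a_j<\infty$, and choose $N$ with $\sum_{j\ge N}a_j\le1$. By \eqref{eq:digits} and Lemma \ref{lem:Z}, the set $I=\{j:j\ge N\}$ satisfies the hypotheses of Lemma \ref{lem:digitKMF} for every $\tau$ and $\eta$.

Suppose $\sum_j a_j=\infty$. Let $\sigma$ be the law of $\sum_jb_j/q_j$, where the $b_j\in\{0,1\}$ are independent with $\E b_j=a_j/20$. The sum determines the bits, and each sequence of bits has probability at most $\prod_j(1-a_j/20)=0$. So $\sigma$ is continuous. For $n\in S(a)$,
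\[
|\hat\sigma(n)-1|\le\sum_j\frac{a_j}{20}\,2\pi\|n/q_j\|\le\frac{\pi}{10}.
\]
By Lemma \ref{lem:KMF}, $S(a)$ supports no KMF mean.

(ii) If $\sum_j a_j^2=\infty$, Proposition \ref{prop:kriz}(ii) with $b=a$ shows that $S(a)$ is not \DB. Suppose $\sum_j a_j^2<\infty$, and put
\[
\nu=\sum_j\frac1{q_j}\sum_{c=0}^{q_j-1}\delta_{cM_j}.
\]
By \eqref{eq:digits}, $\rho_a(cM_j)\le a_j+2^{-j}$, so $\sum_n\nu(n)\rho_a(n)^2<\infty$. For irrational $\theta$, Lemma \ref{lem:Z} gives
\[
\sum_n\nu(n)|1-e(n\theta)|^2\ge2\sum_j(1-\gamma_j(\theta))=\infty .
\]
By Proposition \ref{prop:dirichlet}, $S(a)$ is a set of Kronecker recurrence. By Theorem \ref{th:A}, it is \DB. \qed

\begin{proof}[Proof of Corollary \ref{cor:IP}]
If $n$ is a sum of distinct $M_j$, then $\|n/q_i\|\le\sum_{j\le i}M_j/q_i\le2^{1-i}$ for all $i$. So the IP set lies in $S(a)$ for the constant weight $a_j=1/2$, which is not square summable.
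\end{proof}

\subsection{Trees and the proofs of Theorems \ref{th:D}(ii) and \ref{th:E}}

A \emph{tree} is a nonempty set $T\subseteq\N^{<\N}$ closed under taking initial segments. We write $u\preceq t$ if $u$ is an initial segment of $t$. A \emph{chain} is a set of pairwise comparable nodes, and $T$ is \emph{well-founded} if it has no infinite chain.

Fix a bijection $j\mapsto(t(j),\iota(j))$ from $\N$ onto $\N^{<\N}\times\{1,2\}$. For a chain $C$ and $i\in\{1,2\}$, let the weight $a^{C,i}$ be the indicator of $\{j:t(j)\in C,\ \iota(j)=i\}$. Define
\[
S_T=\bigcap_C\big(S(a^{C,1})\cup S(a^{C,2})\big),
\]
where $C$ ranges over the finite chains in $T$. For each $n$, the set of trees with $n\in S_T$ is closed. So the map $T\mapsto S_T$ is Borel.

\begin{proposition}\label{prop:tree}
If $T$ is well-founded, then $S_T$ supports a KMF mean. Otherwise $S_T$ is not \DB.
\end{proposition}

\begin{proof}
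Suppose $T$ has an infinite chain $C$. Then $S_T\subseteq S(a^{C,1})\cup S(a^{C,2})$, because two sums that both exceed $1$ already do so on a finite part of $C$. Proposition \ref{prop:kriz}(ii) applies.

Now let $T$ be well-founded. Put $N_*=\{j:t(j)\notin T\}$, and for $u\in T$ put $N_u=\{j:t(j)\in T,\ u\preceq t(j)\}$. For a finite subtree $F\subseteq T$, let $\partial F$ be the set of minimal nodes of $T\setminus F$. The sets $N_u$ with $u\in\partial F$ are pairwise disjoint. Say that $Z\subseteq\N$ is \emph{spread over $F$} if $Z\cap N_*$ is infinite, or if $Z$ meets $N_u$ for infinitely many $u\in\partial F$.

\smallskip
\noindent\textbf{Claim:} Every infinite $Z$ is spread over all sufficiently large finite subtrees.

We may assume that $Z\cap N_*$ is finite, so that $Z\cap N_\varnothing$ is infinite. By well-foundedness, there is $t\in T$ such that $Z\cap N_t$ is infinite while $Z\cap N_u$ is finite for each child $u$ of $t$. Then $Z$ meets $N_u$ for infinitely many children $u$ of $t$. If $t\in F$, all but finitely many of these children lie in $\partial F$. This proves the claim.

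\smallskip
Let $\tau$ be a continuous probability measure and let $\eta>0$. By the claim and Lemma \ref{lem:Z}, there is $F$ such that $Z(\theta)$ is spread over $F$ outside a set of $\tau$-measure less than $\eta$. Choose independent uniform labels $i_u\in\{1,2\}$ for $u\in\partial F$, and put
\[
I=N_*\cup\bigcup_{u\in\partial F}\{j\in N_u:\iota(j)=i_u\}.
\]
If $Z$ is spread over $F$, then $I\cap Z$ is almost surely infinite. By Fubini's theorem, we can fix the labels so that condition (ii) of Lemma \ref{lem:digitKMF} holds.

To check condition (i), let $C\subseteq T$ be a chain. The nodes of $C\setminus F$, if there are any, lie above a single $u\in\partial F$. Take $i\ne i_u$, or any $i$ if $C\subseteq F$. Then $a^{C,i}$ vanishes on $I$. By \eqref{eq:digits}, $\Sigma_{I'}-\Sigma_{I'}\subseteq S(a^{C,i})$ for every finite $I'\subseteq I$. So Lemma \ref{lem:digitKMF} applies to $S_T$.
\end{proof}

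\begin{proof}[Proof of Theorem \ref{th:D}(ii)]
Let $T$ consist of the empty sequence and, for each $N$, the sequences $(N,1,\dots,1)$ of length at most $N$. This tree is well-founded, so $S=S_T$ supports a KMF mean. For each $k$, the tree has a finite chain $C$ with $|C|>V_k$, and $S\subseteq S(a^{C,1})\cup S(a^{C,2})$. Apply Proposition \ref{prop:kriz}(i), and pass to a subset of $A$ of upper Banach density exactly $1/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:E}]
If $\mathcal F$ were an analytic family as in the statement, then $\{T:S_T\in\mathcal F\}$ would be analytic. By Proposition \ref{prop:tree}, this is the set of well-founded trees, which is not analytic \cite[Theorem 27.1]{Kechris}. In particular, by Theorem \ref{th:old}, the \DB\ sets do not form a Borel family.

For each $k$, the pairs $(\beta,D)\in\T^k\times\{0,1\}^\Z$ such that $D\supseteq\{n:\max_i\|n\beta_i\|<1/k\}$ form a compact set. So the sets $D$ that contain a Bohr set form an $F_\sigma$ family. The condition $d^*(A)>0$ and the map $(A,S)\mapsto A-A+S$ are Borel. Quantifying over all $A$ shows that the \DB\ sets form a coanalytic family.
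\end{proof}

\section{Expanding sets that are not van der Corput}

Join two points of $\Omega_k=\{0,1\}^{8k}$ by an edge if their Hamming distance is exactly $6k$. We use the following special case of the forbidden distance theorem.

\begin{theorem}[Frankl and R\"odl \cite{FR}]\label{th:FR}
The largest subset of $\Omega_k$ containing no edge has size $o(|\Omega_k|)$ as $k\to\infty$.
\end{theorem}

Consider random bits $(b_v)_{v\in\Omega_k}$. If all the bits are $0$, then $\E(-1)^{b_u+b_v}=1$. If instead $b_v$ is the $i$th coordinate of $v$, for a uniformly random $i$, then $\E(-1)^{b_u+b_v}=-1/2$ on every edge. Mixing these two laws gives:
\begin{equation}\label{eq:mix}
\text{any value in $[-1/2,1]$ is the common value of $\E(-1)^{b_u+b_v}$ on all edges, for some law.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:C}]
Let $(g_k)$ list every integer infinitely often. Split $\N$ into consecutive intervals $I_k$ of length $|\Omega_k|+1$. Identify all but one \emph{spare} index of $I_k$ with the points of $\Omega_k$. Put $H_k=2^k|\Omega_k|^2$ and $m_0=1$. Choose integers $m_i$ such that $m_i/m_{i-1}$ is an even integer and
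\[
m_i\ge H_k(m_{i-1}+|g_k|)\qquad\text{for }i\in I_k .
\]

We define random bits $b_i$ one interval at a time, and we write
\[
\theta=\sum_i\frac{b_i}{2m_i},\qquad\theta_k=\sum_{i<\min I_k}\frac{b_i}{2m_i},\qquad\beta_k=\E|\cos(2\pi g_k\theta_k)| .
\]
Call $k$ \emph{active} if $\beta_k\ge1/4$. If $k$ is inactive, put $b_v=0$ for $v\in\Omega_k$. If $k$ is active, use \eqref{eq:mix} to choose the conditional law of $(b_v)_{v\in\Omega_k}$, given the earlier bits, so that on every edge
\[
\E\big[(-1)^{b_u+b_v}\,\big|\,\theta_k\big]=-\frac{\operatorname{sgn}\cos(2\pi g_k\theta_k)}{8\beta_k}.
\]
In both cases, the spare bit is fair and independent of all bits chosen before it. The number $\theta$ determines the bits, and there are infinitely many spare bits. So the law $\tau$ of $\theta$ is continuous. Define
\[
S=\{g_k+m_u-m_v:\ k\text{ is active and }uv\text{ is an edge of }\Omega_k\}.
\]
The growth of the $m_i$ ensures that $0\notin S$.

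\smallskip
\noindent\textbf{Claim 1:} $S$ is not a van der Corput set.

For $i\in I_k$ we have $\|m_i\theta-b_i/2\|\le m_i/m_{i+1}\le1/H_k$. Also $|g_k(\theta-\theta_k)|\le1/H_k$. So for $s=g_k+m_u-m_v$ as in the definition of $S$,
\[
\big|\cos(2\pi s\theta)-(-1)^{b_u+b_v}\cos(2\pi g_k\theta_k)\big|\le6\pi/H_k .
\]
The second term inside the modulus has expectation $-1/8$. Hence the symmetric measure $\sigma_0=\frac12(\tau+\check\tau)+\frac18\delta_0$ satisfies $|\hat\sigma_0(s)|\le6\pi/H_k$. Summing over all edges and all $k$, we find that $K=\sum_{n\in S\cup(-S)}|\hat\sigma_0(n)|$ is finite. Therefore
\[
\sigma=\sigma_0+\Big(K-\sum_{n\in S\cup(-S)}\hat\sigma_0(n)e(nt)\Big)\,dt
\]
is a positive measure. It has an atom at $0$, and its transform vanishes on $S$.

\smallskip
\noindent\textbf{Claim 2:} $S-g$ is a set of recurrence for all $g$ outside a set of zero Banach density.

By (F2), it is enough to treat $g$ with $\Re\hat\tau(2g)>-1/2$. As $k\to\infty$ through the indices with $g_k=g$,
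\[
\beta_k\ge\E\cos^2(2\pi g\theta_k)\longrightarrow\tfrac12\big(1+\Re\hat\tau(2g)\big)>\tfrac14 .
\]
So infinitely many of these indices are active. Let $\mu(E)>0$ in some system. For any $k$, a set of points of positive measure lies in at least $\mu(E)|\Omega_k|$ of the sets $T_{m_v}E$, $v\in\Omega_k$. For large $k$, Theorem \ref{th:FR} then gives an edge $uv$ with $\mu(T_{m_u}E\cap T_{m_v}E)>0$. Taking $k$ active with $g_k=g$, we get $m_u-m_v\in(S-g)\cap R(E)$.

\smallskip
Now let $E,F$ be sets of positive measure in an ergodic system. Then $R(E,F)$ is nonempty. By parts (ii) and (iii) of Lemma \ref{lem:basic}, it has positive upper Banach density. By Claim 2, it contains some $g$ for which $S-g$ is a set of recurrence. So $S$ meets $R(E,F)$, by Lemma \ref{lem:basic}(iii). In particular, $S$ is a set of Kronecker recurrence.

Finally, let $d^*(A)>0$ and $n\in\Z$. Apply the last paragraph to $E=E_A$ and $F=T_nE_A$, for an ergodic measure with $\mu(E_A)>0$. This gives $s\in S$ with $n-s\in R(E_A)\subseteq A-A$.
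\end{proof}

\section{Open questions}\label{sec:open}

Theorem \ref{th:A} leaves one implication undecided.

\begin{question}\label{q:main}
Is every \DB\ subset of $\Z$ a set of Kronecker recurrence?
\end{question}

By Theorem \ref{th:A}, this asks whether $A-A+S$ must always contain $W(A)$ once it always contains some Bohr set. The answer is yes for the sets $S(a)$ and $S_T$, by Theorem \ref{th:B} and Proposition \ref{prop:tree}. A positive answer would be consistent with Theorem \ref{th:E}, which shows that the sets of Kronecker recurrence also fail to form a Borel family.

We have not settled whether the \DB\ sets are partition regular \cite[Question 7.3]{BGLL}. The following special case would have a negative answer if the family were partition regular, since neither $S$ nor $\{0\}$ is \DB.

\begin{question}
Can $S\cup\{0\}$ be \DB\ in $\Z$ when $S$ is not a set of recurrence?
\end{question}

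\end{document}
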